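\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ep}{\varepsilon_p}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp asymptotics for a local and nonlocal $p-$Laplacian]
{Sharp asymptotics as $p\to\infty$ for the first eigenvalue of a sum of local and nonlocal $p-$Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1(p)$ be the first eigenvalue of
\[
-\Delta_pu-\Delta_{J,p}u=\lambda|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega,
\]
where $\Delta_{J,p}$ is a nonlocal $p-$Laplacian whose kernel is supported in a ball of radius $R_J$. Del Pezzo, Ferreira and Rossi computed the limit $\Lambda$ of $\lambda_1(p)^{1/p}$.

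We determine $\lambda_1(p)$ itself, up to a factor bounded independently of $p$, in terms of the distance to the boundary and of the decay of the kernel. This covers all kernels and all Lipschitz domains, unless $R_J>1$ and the inradius is a multiple of $R_J$, in which case we determine $\lambda_1(p)$ up to a power of $p$. When the nonlocal term dominates, we show that $\Lambda^{-p}\lambda_1(p)$ converges and identify the limit. For nondegenerate domains and kernels with power decay we obtain the explicit order of $\lambda_1(p)$ for every value of the inradius.
\end{abstract}

\maketitle

\section{Introduction}

The study of the first Dirichlet eigenvalue $\lambda_1^{\rm loc}(p)$ of the $p-$Laplacian for large $p$ goes back to \cite{JLM,FIN}, where it is proved that its $p-$th root tends to $1/R_\Omega$, with $R_\Omega$ the inradius of the domain. A link with optimal transport was found in \cite{CDJ}. Such a limit ignores all subexponential factors, and less is known about the quantity $R_\Omega^p\lambda_1^{\rm loc}(p)$. Testing with a cone shows that it is at most $Cp^N$. For convex sets it is at least $cp$, see \cite{Kaj,Bra} and also \cite{BD}. Lower bounds for arbitrary open sets are given in \cite{BPZ,BB}. These estimates leave a gap of a power of $p$, and as far as we know the true order for a general domain has not been determined.

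For nonlocal operators, the limit $p\to\infty$ was analysed in \cite{LL} in the fractional case. Del Pezzo, Ferreira and Rossi \cite{DFR} considered the sum of the $p-$Laplacian and an operator of order zero. The second eigenvalue and shape optimization for this sum were then studied in \cite{GS}.

Our aim is to find the size, for large $p$, of the first eigenvalue of the problem of \cite{DFR},
\begin{equation}\label{eq:EP}
\begin{cases}
-\Delta_pu-\Delta_{J,p}u=\lambda|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{in }\Omega^c=\RN\setminus\Omega,
\end{cases}
\end{equation}
where
\[
\Delta_{J,p}u(x)=2\int_{\RN}J(x-y)|u(y)-u(x)|^{p-2}(u(y)-u(x))\,dy .
\]
The set $\Omega\subset\RN$ is open and bounded, with Lipschitz boundary. The kernel $J(z)=j(|z|)$ is continuous, has integral one, is positive for $|z|<R_J$ and vanishes for $|z|\ge R_J$. The first eigenvalue is
\[
\lambda_1(p)=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{E(u)}{\|u\|_p^p},\qquad
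E(u)=\int_\Omega|\nabla u|^p+\iint J(x-y)|u(x)-u(y)|^p\,dx\,dy .
\]
Integrals without a domain are taken over the whole space. We write
\[
\delta(x)=\dist(x,\Omega^c),\qquad R=R_J,\qquad L=R_\Omega=KR+b,\qquad n=K+1,
\]
where $K\ge0$ is an integer and $0\le b<R$. The notation $A\asymp B$ means that $A/B$ stays between two positive constants, which here may depend on $\Omega$ and $J$ but not on the large parameter.

The kernel enters our results through the number $\ell_p$ defined by
\begin{equation}\label{eq:ell}
\int_0^Rj(s)\,(\ell_p-R+s)_+^p\,ds=p^{(N-1)/2}.
\end{equation}
The left-hand side is increasing in $\ell_p$. It is $O(1/p)$ at the value $1$ and exponentially large at any fixed value above $1$. Hence $\ell_p>1$ for large $p$, and $\ell_p\to1$. One may think of $\ell_p$ as the cost of a jump of maximal length. There are four cases.
\begin{enumerate}[(I)]
\item If $R\le1$, we put $D_p=L$.
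\item If $R>1$ and $0<b<1$, we put $D_p=K\ell_p+b$.
\item If $R>1$ and $b\ge1$, we put $D_p=K+1$.
\item If $R>1$ and $b=0$, we put $D_p=K\ell_p$.
\end{enumerate}
In this notation, \cite[Theorem 1.2]{DFR} and the geometric characterization that accompanies it state that $\lambda_1(p)^{1/p}\to\Lambda=\lim1/D_p$. Our first result gives the rate.

\begin{theorem}\label{thm:rate}
In all four cases, $\lambda_1(p)^{-1/p}=D_p+O(p^{-1}\log p)$ as $p\to\infty$.
\end{theorem}

This determines $\lambda_1(p)$ up to a power of $p$. To identify that power, let $\mathcal P_\tau$ be the set of probability densities $h$ on $\RN$ such that
\begin{equation}\label{eq:loglip}
h(x)\le e^{\tau|x-x'|}h(x')\qquad\text{for all }x,x',
\end{equation}
and let
\[
G_\Omega(\tau)=\inf_{h\in\mathcal P_\tau}\int e^{\tau(L-\delta(x))}h(x)\,dx .
\]
This is the value of a linear program that involves only the distance function. The following is our main result.

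\begin{theorem}\label{thm:main}
In cases {\rm(I)} and {\rm(II)},
\[
\lambda_1(p)\asymp D_p^{-p}\,G_\Omega(p/D_p).
\]
In case {\rm(III)}, with $L_p=KR+1-K(\ell_p-1)$,
\[
\lambda_1(p)\asymp n^{-p}\inf_{h\in\mathcal P_{p/n}}\left\{\int e^{\frac pn(L_p-\delta)}h\,dx+\|h\|_{L^n(\RN)}\right\}.
\]
Moreover, $c\tau\le G_\Omega(\tau)\le C\tau^N$ for large $\tau$, and $G_\Omega(\tau)\asymp\tau^N$ if $\Omega$ is a ball.
\end{theorem}

When $b>1$ we can find the constant as well. Let $S_0=\Omega^c$ and $S_i=\{(i-1)R+1<\delta<iR\}$ for $1\le i\le n$. For positive measurable functions $f$ set
\[
\mathcal E(f)=2\sum_{i=1}^n\int_{S_i}\int_{S_{i-1}}J(x-x')\frac{f(x)^i}{f(x')^{i-1}}\,dx'\,dx,
\qquad
\Theta=\inf\left\{\mathcal E(f)\colon\int_{S_n}f=1\right\}.
\]

\begin{theorem}\label{thm:limit}
If $R>1$ and $b>1$, then $0<\Theta<\infty$ and
\[
\lim_{p\to\infty}(K+1)^p\lambda_1(p)=\Theta .
\]
In particular, if $1<R_\Omega<R_J$, then
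\[
\lim_{p\to\infty}\lambda_1(p)=\inf_{\{x\colon\delta(x)>1\}}2\int_{\Omega^c}J(x-y)\,dy .
\]
\end{theorem}

Finally, we give a class of domains for which the order is explicit in all cases, (IV) included.

\begin{definition}\label{def:nd}
We say that $\Omega$ is \emph{nondegenerate} if the following holds after a translation. The function $\delta$ attains its maximum only at $0$. The sphere $\partial B(0,L)$ meets $\partial\Omega$ in a finite set $\{L\nu\colon\nu\in\mathcal N\}$. Near these points $\partial\Omega$ is $C^2$, with principal curvatures less than $1/L$. Lastly,
\begin{equation}\label{eq:nd}
L-\delta(y)\asymp\max_{\nu\in\mathcal N}|\nu\cdot y|+|y|^2\qquad\text{as }y\to0 .
\end{equation}
We denote by $d$ the dimension of the span of $\mathcal N$.
\end{definition}

An ellipsoid with a single shortest axis is nondegenerate with $d=1$. Simplices and cubes are nondegenerate with $d=N$.

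\begin{theorem}\label{thm:nd}
Let $\Omega$ be nondegenerate. Then $G_\Omega(\tau)\asymp\tau^{(d+1)/2}$, and
\[
\lambda_1(p)\asymp p^{(d+1)/2}\Lambda^p\qquad\text{if }R\le1\text{ or }L\le1 .
\]
Suppose that $R>1$, $L>1$ and $j(s)\asymp(R-s)^\beta$ on $[0,R)$ for some $\beta>0$. Put $\alpha=\beta+(N+1)/2$. Then
\[
\frac{\lambda_1(p)}{\Lambda^p}\asymp
\begin{cases}
p^{\frac{(d-1)(K-1)}{2K}-\alpha}&\text{if }b=0,\\[2pt]
p^{\frac{d+1}2-\frac{\alpha K}{K+b}}&\text{if }0<b<1,\\[2pt]
(p/\log p)^{\frac{(N+d)K}{2(K+1)}}&\text{if }b=1,\\[2pt]
1&\text{if }b>1 .
\end{cases}
\]
\end{theorem}

\begin{remark}
In cases (I) and (II) the proofs use no regularity of $\partial\Omega$. In case (I), the nonlocal part of $E$ is at most the local one, by \eqref{eq:short} below. Therefore, for every bounded open set,
\[
\lambda_1^{\rm loc}(p)\asymp R_\Omega^{-p}\,G_\Omega(p/R_\Omega).
\]
The extreme orders $p$ and $p^N$ of $R_\Omega^p\lambda_1^{\rm loc}(p)$ are attained by the ellipsoids above and by balls. In particular, the error term in Theorem \ref{thm:rate} cannot be improved.
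\end{remark}

\begin{remark}
The limit $\Lambda$ depends on $J$ only through $R_J$, but the rate does not. If $j(s)\asymp(R-s)^\beta$, then \eqref{eq:ell} gives $\ell_p^p\asymp p^\alpha$. If $j(s)=c\exp(-1/(R^2-s^2))$, then $\ell_p-1\asymp p^{-1/2}$. By taking $j$ flat enough at $R$, one can make $\ell_p-1$ tend to zero as slowly as one wishes. So for $R>1$, $K\ge1$ and $b<1$, the convergence in \cite{DFR} can be arbitrarily slow, and no law of the form $\lambda_1(p)\asymp p^\gamma\Lambda^p$ holds for all kernels.
\end{remark}

\begin{remark}
Two questions remain open. In case (IV), for data not covered by Theorem \ref{thm:nd}, we know $\lambda_1(p)$ only up to a power of $p$. Outside Theorem \ref{thm:limit}, we do not prove that the ratio of the two sides of our estimates converges.
\end{remark}

\begin{remark}
Several of our tools are adapted from other settings. Contraction along rays (Lemma \ref{lem:contr}) is used to estimate transport densities, see \cite{San}. The exchange of endpoints in Lemma \ref{lem:switch} is a quantitative form of the classical fact that transport rays do not cross. Test functions of the form $a/(a+r)$ appear in \cite{LL}. Convexity of the energy with respect to $u^p$ is well known, see \cite{BF}.
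\end{remark}

\section{Some general results}

From now on $p$ is large, $\ep=p^{-1}\log p$, $D=D_p$ and $\ell=\ell_p$. In case (I) we redefine $K=0$. The letters $c,C$ denote positive constants independent of $p$ and of the functions being estimated. We write $\hat z=z/|z|$. We fix a Borel map $x\mapsto w(x)\in\Omega^c$ with $|x-w(x)|=\delta(x)$, and for $x\in\Omega$ we put $\nu(x)=(w(x)-x)/\delta(x)$.

A function $u$ is \emph{normalized} if $u\in C_c^\infty(\Omega)$, $u\ge0$ and $E(u)=1$. By density, $1/\lambda_1(p)$ is the supremum of $\int u^p$ over normalized functions. Lipschitz functions that vanish in $\Omega^c$ belong to $W_0^{1,p}(\Omega)$, and we use them as test functions.

Since $\|u(\cdot+z)-u\|_p\le|z|\|\nabla u\|_p$, we have
\begin{equation}\label{eq:short}
\iint_{|z|\le1}J(z)|u(x+z)-u(x)|^p\,dz\,dx\le\int|\nabla u|^p .
\end{equation}
Also, for finitely many weights $\pi_i\ge0$ with sum one, Taylor's formula gives
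\begin{equation}\label{eq:mean}
\Big(\sum_i\pi_it_i^{1/p}\Big)^p\asymp\prod_it_i^{\pi_i}\qquad\text{if }p^{-C}\le t_i\le p^C .
\end{equation}

\subsection{The cost of a jump}
Let $R>1$ and $q=R-\ell>0$. For a unit vector $\nu$ and $0<\vartheta\le2$, put
\[
J_p(z)=J(z)(|z|-q)_+^p,\qquad Z(\nu,\vartheta)=\{z\colon 1+q\le|z|<R,\ |\hat z-\nu|\le\vartheta\}.
\]
The range $s<1+q$ contributes only $O(1/p)$ to \eqref{eq:ell}. Hence
\begin{equation}\label{eq:cone}
\int_{Z(\nu,\vartheta)}J_p\asymp(\vartheta^2p)^{(N-1)/2},\qquad\int J_p\le Cp^{(N-1)/2}.
\end{equation}
We shall use the profile
\[
\omega(t)=\min_{k=0,1,2,\dots}\max\{k,\,t-kq\},\qquad t\ge0 .
\]
It is nondecreasing and $1-$Lipschitz, it satisfies $\omega(t+s)\le\omega(t)+\max\{1,s-q\}$, and $\omega(0)=0$, $\omega(L)=D$. In case (I) we put $\omega(t)=t$ instead.

\subsection{Two geometric lemmas}

\begin{lemma}\label{lem:contr}
Let $F\ge0$ be a Borel function and $0<t\le1$.
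\begin{enumerate}[\rm(i)]
\item We have $\int F\big(w(x)+t(x-w(x))\big)\,dx\le t^{-N}\int F$.
\item Let $Y\subset\RN$ be a finite ordered set, $g\colon Y\to\mathbb R$, and let $y(x)$ be the first point of $Y$ that maximizes $g(y)-|x-y|$. Then $y(\cdot)$ is constant on each segment $[y(x),x]$, and the inequality in {\rm(i)} holds with $y(x)$ in place of $w(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the inequality $|x-w(x)|^2\le|x-w(x')|^2$ to the one with $x$ and $x'$ exchanged. This gives $(x-x')\cdot(w(x)-w(x'))\ge0$. Hence the map $T(x)=tx+(1-t)w(x)$ satisfies $|T(x)-T(x')|\ge t|x-x'|$, and (i) follows.

When $x$ moves towards $y(x)$, the quantity $g(y)-|x-y|$ increases at unit speed for $y=y(x)$, and at most at unit speed for every other $y$. So each cell $\{x\colon y(x)=y\}$ is star-shaped with respect to $y$. The map in (ii) is a homothety of ratio $t$ on each cell, and sends the cell into itself.
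\end{proof}

\begin{lemma}\label{lem:switch}
Let $g_1,g_2$ be $1-$Lipschitz on $\RN$, let $\tau,s\ge1$, and put $W=e^{-\tau(g_1+g_2)}$. For $\xi\in\RN$ and $|\nu|=1$ let
\[
\Gamma(\nu)=g_1(\xi-s\nu/2)+s+g_2(\xi+s\nu/2).
\]
Then, with $C$ depending only on $N$,
\[
\int_{\mathbb S^{N-1}}e^{-\tau\Gamma(\nu)}\,d\nu\le C\tau^{-(N-1)/2}\int W(\xi+\zeta)\,\tau^{N/2}e^{-\tau|\zeta|^2}\,d\zeta .
\]
\end{lemma}

\begin{proof}
Let $\nu_0$ minimize $\Gamma$. We have $|s\nu/2\pm\zeta|\le s/2\pm\nu\cdot\zeta+|\zeta|^2$, and likewise for $\nu_0$. Therefore
\begin{align*}
(g_1+g_2)(\xi+\zeta)&\le g_1(\xi-s\nu/2)+g_2(\xi+s\nu_0/2)+s+(\nu-\nu_0)\cdot\zeta+2|\zeta|^2,\\
(g_1+g_2)(\xi-\zeta)&\le g_1(\xi-s\nu_0/2)+g_2(\xi+s\nu/2)+s+(\nu-\nu_0)\cdot\zeta+2|\zeta|^2 .
\end{align*}
Adding these and using $\Gamma(\nu_0)\le\Gamma(\nu)$, we get
\[
e^{-\tau\Gamma(\nu)}e^{-\tau(\nu-\nu_0)\cdot\zeta-2\tau|\zeta|^2}\le\sqrt{W(\xi+\zeta)W(\xi-\zeta)}\le\frac{W(\xi+\zeta)+W(\xi-\zeta)}2 .
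\]
Multiply by $e^{-\tau|\zeta|^2}$ and integrate in $\zeta$. The result is
\[
e^{-\tau\Gamma(\nu)}\le Ce^{-\tau|\nu-\nu_0|^2/12}\int W(\xi+\zeta)\,\tau^{N/2}e^{-\tau|\zeta|^2}\,d\zeta,
\]
and it remains to integrate in $\nu$.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{lem:point}
The following hold uniformly for normalized $u$.
\begin{enumerate}[\rm(i)]
\item $|u(x)-u(x')|\le C/p$ whenever $|x-x'|\le1/p$.
\item $u\le K+(\delta-KR)_++o(1)$.
\item $u\le D+C\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Morrey's inequality with exponent $2N$, followed by H\"older's inequality, bounds the oscillation of $u$ on $B(x,1/p)$ by $Cp^{-1}|B_{1/p}|^{-1/p}\le C/p$. This proves (i).

Let $\bar u(x)$ be the mean of $u$ on $B(x,1/p)$, and let $M(z)=\sup_x|\bar u(x+z)-\bar u(x)|$. The function $M$ is subadditive, and $u(x)\le M(x'-x)+C/p$ for every $x'\in\Omega^c$. Since $M(z)\le|B_{1/p}|^{-1/p}\|u(\cdot+z)-u\|_p$, we have
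\begin{equation}\label{eq:M}
M(z)\le(1+C\ep)|z|,\qquad\int JM^p\le Cp^N .
\end{equation}
This settles case (I). For $R>1$ we claim that, for each fixed $\eta>0$,
\begin{equation}\label{eq:M2}
M(z)\le1+C_\eta\ep\ \text{ if }|z|\le R-\eta,\qquad M(z)\le\ell+C\ep\ \text{ if }|z|=R .
\end{equation}
In the first situation $\int_{B(z,1/p)}J\ge c_\eta p^{-N}$, so by \eqref{eq:M} this ball contains a point where $M\le1+C_\eta\ep$. In the second, \eqref{eq:cone} and \eqref{eq:M} give $z'\in Z(\hat z,1/p)$ with $M(z')\le|z'|-q+C\ep$, and $|z-z'|\le R-|z'|+R/p$. In both situations subadditivity gives the claim.

By \eqref{eq:M} and \eqref{eq:M2}, $M\le1+o(1)$ on $\overline B(0,R)$. Cutting the segment $[x,w(x)]$ into $K$ pieces of length at most $R$ and a remainder, we obtain (ii).

For (iii) in case (III), cut this segment into $n$ equal pieces, whose length is at most $L/n<R$. In case (II), use (ii) if $\delta(x)<KR$, and otherwise use $K$ pieces of length $R$ and a remainder. In case (IV), the uniform exterior cone condition provides $\eta>0$ such that every $x$ with $\delta(x)\ge L-\eta$ is at distance exactly $L$ from some point of $\Omega^c$. For such $x$, use $K$ pieces of length $R$. For the other $x$, cut $[x,w(x)]$ into $K$ equal pieces.
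\end{proof}

\begin{lemma}\label{lem:slack}
Let $R>1$, let $i\ge1$ be an integer and let $\eta>0$. There is $C=C(i,\eta)$ such that, for normalized $u$,
\[
\int_{\{\delta\le iR-\eta\}}(u-i+1-C/p)_+^p\le C,\qquad\int_{\{\delta\le iR-\eta\}}(u/i)^p\le C .
\]
In case {\rm(III)} we also have $\|(u/n)^p\|_n\le C$.
\end{lemma}

\begin{proof}
The second bound follows from the first by Minkowski's inequality. We prove the first by induction on $i$, and we may take $\eta$ small. If $x\in\Omega$ and $\delta(x)\le R-\eta$, then $\int_{\Omega^c}J(x-x')\,dx'\ge c$ by the exterior cone condition. This gives the case $i=1$.

Assume the result for $i$, and let $O=\{\delta\le iR-\eta/2\}$. Let $x\in\Omega$ with $\delta(x)\le(i+1)R-\eta$. The point of $[x,w(x)]$ at distance $\min\{\delta(x),R-\eta/4\}$ from $x$ is the centre of a ball of radius $\eta/8$ contained in $O$. So $\int_OJ(x-x')\,dx'\ge c$. By the induction hypothesis and Chebyshev's inequality, the same holds, with $c/2$, for the subset of $O$ where $u\le i+C/p$, provided $C$ is large. Hence
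\[
(u(x)-i-C/p)_+^p\le C\int J(x-x')|u(x)-u(x')|^p\,dx',
\]
and we integrate in $x$.

In case (III) we have $L<nR$, so the first bound with $i=n$ holds on all of $\Omega$. At a point where $u=n+s$ with $s\ge0$, Lemma \ref{lem:point} gives $s\le C\ep$. Thus $(u/n)^{pn}\le e^{ps}\le C(1+s-C/p)^p$, and the last assertion follows.
\end{proof}

\section{The size of the first eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:point}, $1/\lambda_1(p)\le|\Omega|(D+C\ep)^p$. Conversely, $v=\omega(\delta)$ satisfies $E(v)\le Cp^{(N-1)/2}$ by \eqref{eq:short} and \eqref{eq:cone}, and $v\ge D-1/p$ on a ball of radius $1/p$. Hence $\lambda_1(p)\le p^CD^{-p}$.
\end{proof}

In the rest of this section we are in case (I), (II) or (III). We put
\[
\tau=p/D,\qquad L_p=D+Kq .
\]
Then $L_p=L$ in cases (I) and (II). In case (III), $L_p\le L$ is the number in Theorem \ref{thm:main}. Let
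\[
\mathcal F(h)=\int e^{\tau(L_p-\delta)}h\quad\text{in cases (I), (II)},\qquad
\mathcal F(h)=\int e^{\tau(L_p-\delta)}h+\|h\|_n\quad\text{in case (III)}.
\]
We must show that $\lambda_1(p)\asymp D^{-p}\inf_{\mathcal P_\tau}\mathcal F$.

\subsection{The lower bound}
Let $\eta=\frac14\lim_{p\to\infty}(D-K)$, which is positive.

\begin{lemma}\label{lem:lower}
Let $u$ be normalized, with $\int u^p\ge1/(2\lambda_1(p))$. Then there is a positive function $h$ satisfying \eqref{eq:loglip} such that
\[
u^p\le Ch+(D-\eta)^p\quad\text{in }\Omega,\qquad\mathcal F(h)\le CD^p .
\]
\end{lemma}

\begin{proof}
The set $A=\{u\ge D-\eta\}$ is not empty, by Theorem \ref{thm:rate}. By Lemma \ref{lem:point}(ii), $\delta\ge KR+2\eta$ on $A$. Let $Y$ be a maximal $1/p-$separated subset of $A$, and define
\[
h(x)=\max_{y\in Y}u(y)^pe^{-\tau|x-y|}.
\]
Let $y(x)$ be the maximizer given by Lemma \ref{lem:contr}(ii) with $g=D\log u$. By Lemma \ref{lem:point}(i), $u^p$ varies by a bounded factor on $B(y,1/p)$ for $y\in A$. This gives $u^p\le Ch$ on $A$. In case (III) it also gives, together with Lemma \ref{lem:slack},
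\[
\int h^n\le Cp^{-N}\sum_{y\in Y}u(y)^{pn}\le C\int u^{pn}\le CD^{pn}.
\]
It remains to show that $W=e^{\tau(L_p-\delta)}h$ satisfies $\int W\le CD^p$.

\emph{Reduction to a neighbourhood of $Y$.} Let $X=\{x\colon|x-y(x)|\le\eta\}$. The function $W$ does not decrease when $x$ moves towards $y(x)$. So Lemma \ref{lem:contr}(ii), with $t=\eta/(L+1)$, bounds the integral of $W$ over $\{|x-y(x)|\le L+1\}$ by $C\int_XW$. Elsewhere $W(x)\le p^CD^pe^{-\tau(|x-y(x)|-L)}$ by Lemma \ref{lem:point}(iii), and this has integral $o(D^p)$. Thus it is enough to bound $\int_XW$.

\emph{A family of paths.} Let $x\in X$, $y=y(x)$, $z\in Z(\nu(x),p^{-1/2})$ and $x'=x+Kz$. If $K=0$, take $x'=x$ and omit everything that involves $z$. We go from $y$ to $x$ along a segment, from $x$ to $x'$ by $K$ jumps, and from $x'$ to $w(x')$ along a segment.

Since $\delta(x)\ge KR+\eta$, we have $\delta(x')\ge\eta$. Moreover,
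\[
|x'-w(x)|^2=(\delta(x)-K|z|)^2+K|z|\,\delta(x)\,|\hat z-\nu(x)|^2,
\]
and therefore
\begin{equation}\label{eq:dxp}
\delta(x')\le\delta(x)-K|z|+C/p .
\end{equation}
On the other hand,
\[
\delta(x)^2\le|x-w(x')|^2=(K|z|+\delta(x'))^2-K|z|\,\delta(x')\,|\hat z-\nu(x')|^2 .
\]
Comparing with \eqref{eq:dxp}, we find that
\begin{equation}\label{eq:dir}
z\in Z(\nu(x'),Cp^{-1/2}).
\end{equation}

\emph{The estimate along a path.} Define
\[
P(x)=\int_0^1|\nabla u|^p\big(y(x)+t(x-y(x))\big)\,t^N\,dt,
\]
and define $P'$ in the same way with $w$ in place of $y$. By Lemma \ref{lem:contr}, $\int P\le1$ and $\int P'\le1$. The quantity $(\int_0^1t^{-N/(p-1)}dt)^{p-1}$ is bounded, so H\"older's inequality gives
\[
u(y)\le|x-y|\,(CP(x))^{1/p}+\sum_{i=1}^K|u(x+iz)-u(x+(i-1)z)|+\delta(x')\,(CP'(x'))^{1/p}.
\]
Let $T=|x-y|+K(|z|-q)+\delta(x')$. By \eqref{eq:dxp}, $T\le D+\sigma+C/p$, where $\sigma=|x-y|+\delta(x)-L_p$. Hence $T^p\le CD^pe^{\tau\sigma}$. Since $W(x)=u(y)^pe^{-\tau\sigma}$, Jensen's inequality yields
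\[
D^{-p}W(x)\le C\Big(\frac{u(y)}T\Big)^p\le CP(x)+CP'(x')+C\sum_{i=1}^K\frac{|u(x+iz)-u(x+(i-1)z)|^p}{(|z|-q)^p}.
\]
Multiply by $J_p(z)$ and integrate over $z\in Z(\nu(x),p^{-1/2})$ and $x\in X$. By \eqref{eq:cone}, the left-hand side gives at least $cD^{-p}\int_XW$, and the term $P$ gives at most $C$. Each term of the sum gives at most $CE(u)=C$. In the term $P'$ we change variables from $x$ to $x'$ for fixed $z$. By \eqref{eq:dir} and \eqref{eq:cone}, this term gives at most $C\int P'$. Thus $\int_XW\le CD^p$.
\end{proof}

By Theorem \ref{thm:rate}, $(D-\eta)^p=o(1/\lambda_1(p))$. So the function $h$ of Lemma \ref{lem:lower} satisfies $\int h\ge c/\lambda_1(p)$. Dividing $h$ by its integral, we obtain
\begin{equation}\label{eq:lower}
\inf_{\mathcal P_\tau}\mathcal F\le CD^p\lambda_1(p).
\end{equation}

\subsection{The upper bound}
Let $\delta(y_0)=L$, and take $h$ proportional to $e^{-\tau|x-y_0|}$. Since $\delta(x)+|x-y_0|\ge L$, we get
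\begin{equation}\label{eq:trivial}
G_\Omega(\tau)\le C\tau^N,\qquad\inf_{\mathcal P_\tau}\mathcal F\le Cp^N .
\end{equation}

\begin{lemma}\label{lem:upper}
If $h\in\mathcal P_\tau$ and $\mathcal F(h)\le Cp^N$, then $\lambda_1(p)\le CD^{-p}\mathcal F(h)$.
\end{lemma}

\begin{proof}
\emph{Preliminaries.} A function satisfying \eqref{eq:loglip} with $2\tau$ in place of $\tau$ is bounded by $Cp^N$ times its integral. Thus $H=\max h\le Cp^N$ and $e^{\tau(L_p-\delta)}h\le Cp^{2N}$. Also $\int_{\Omega^c}h\le Cp^Ne^{-\tau L_p}\le1/4$, which implies $H\ge c$ and $\mathcal F(h)\ge c$. Put
\[
\rho=\tau^{-1}\log(H/h),\qquad\sigma=\delta+\rho-L_p,\qquad\Sigma=D^{-p}\mathcal F(h)/H .
\]
Then $\rho$ is nonnegative and $1-$Lipschitz, $\sigma\ge-C\ep$, and
\[
\Sigma\ge D^{-p}\int e^{-\tau\sigma},\qquad\Sigma\ge cp^{-N}D^{-p}.
\]
We shall construct $v$ with $\int v^p\ge c/H$ and $E(v)\le C\Sigma$. We use the elementary inequality
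\begin{equation}\label{eq:lin}
(D+s)^{-p}\le CD^{-p}\big(e^{-\tau s}+e^{-c\sqrt p}\big)\qquad\text{for }s\ge-C\ep .
\end{equation}
Its last term will always contribute $o(\Sigma)$.

In case (II) let $\theta=0$. In case (III) let $V=\int e^{-p\rho}$ and $\theta=p^{-1}\max\{0,-\log V\}$. In that case $cp^{-N}\le V\le C$ and $\Sigma\ge n^{-p}V^{1/n}$. In both cases, with $\Xi=1+(1+\theta-\rho)_+^p$,
\begin{equation}\label{eq:theta}
(n+\theta)^{-p}\le C\Sigma,\qquad\int_\Omega(n+\rho)^{-p}\le C\Sigma,\qquad\int_\Omega\Xi\le C .
\end{equation}
In case (II) this holds because $n\ge D+c$. In case (III) it follows from \eqref{eq:lin}, from $\int_\Omega e^{-\tau\rho}\le CV^{1/n}$, and from $\Xi\le1+e^{p\theta}e^{-p\rho}$.

\emph{The test function.} Let $v=a/(a+r)$, where $a=\omega(\delta)$. In case (I) we take $r=\rho$. Otherwise we take
\[
r=\min_{k=0,1,2,\dots}\max\{k^*,\,\rho-kq\},\qquad 0^*=0,\quad k^*=k+\theta\ \text{ for }k\ge1 .
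\]
The functions $a$ and $r$ are $1-$Lipschitz, $r\le\rho$, and $v=0$ in $\Omega^c$.

For a large constant $C_0$, the set $\{\rho\le C_0\ep\}$ carries at least half of the mass of $h$. On this set $\delta\ge L_p-C\ep$. Since $\omega(L_p)=D$, we get $a\ge D-C\ep$ and $v^p\ge e^{-p\rho/a}\ge ce^{-\tau\rho}$ there. Hence $\int v^p\ge c/H$.

\emph{The local energy.} We have $|\nabla v|\le1/(a+r)$. In case (I), $a+r=D+\sigma$, and \eqref{eq:lin} and \eqref{eq:short} finish the proof. In the other cases, let $i$ and $k$ attain the minima that define $a(x)$ and $r(x)$. Then
\[
a+r\ge
\begin{cases}
D+\sigma&\text{if }i+k\le K,\\
n+\theta&\text{if }i+k>K\text{ and }k\ge1,\\
n+\rho&\text{if }i>K\text{ and }k=0 .
\end{cases}
\]
So $\int|\nabla v|^p\le C\Sigma$, by \eqref{eq:lin} and \eqref{eq:theta}.

\emph{The nonlocal energy.} By \eqref{eq:short} and symmetry, it is enough to consider pairs $x$, $x'=x+z$ with $1<|z|<R$ and $v(x)>v(x')$. In particular $x\in\Omega$. Now let $i$ and $k$ attain the minima that define $a(x')$ and $r(x)$. Use $i+1$ as a competitor for $a(x)$, and $k+1$ as a competitor for $r(x')$. We find that $a(x)-a(x')$ and $r(x')-r(x)$ are both at most
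\[
\kappa_0=\max\{1,\ 1+\theta-\rho(x),\ \delta(x)-\delta(x')-q,\ \rho(x')-\rho(x)-q\}.
\]
Since $a/(a+r)$ is increasing in $a$ and decreasing in $r$, for every $\kappa\ge\kappa_0$ we have
\begin{equation}\label{eq:ratio}
v(x)-v(x')\le\frac{a(x')+\kappa}{a(x')+\kappa+r(x)}-\frac{a(x')}{a(x')+\kappa+r(x)}=\frac{\kappa}{a(x')+\kappa+r(x)} .
\end{equation}

Consider first the pairs with $i+k\ge K$, and take $\kappa=\kappa_0$. The denominator is at least $n+\theta$, both when $k\ge1$ and when $k=0$. By \eqref{eq:theta}, it suffices to prove that
\begin{equation}\label{eq:g}
\int_\Omega\int_{1<|z|<R}J(z)\big(g(x)-g(x+z)-q\big)_+^p\,dz\,dx\le C
\end{equation}
for $g=\delta$ and $g=-\rho$. Since $|z|-q\le2$, the integrand is at most
\[
J_p(z)\exp\Big(-\frac p2\big(-g(x)+|z|+g(x+z)\big)\Big).
\]
We change variables from $x$ to $\xi=x+z/2$, which ranges over a bounded set. Lemma \ref{lem:switch}, with $g_1=-g$, $g_2=g$ and parameter $p/2$, bounds the angular integral of the exponential by $Cp^{-(N-1)/2}$. Now \eqref{eq:cone} gives \eqref{eq:g}.

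For the pairs with $i+k<K$, take $\kappa=\max\{1,1+\theta-\rho(x),|z|-q\}$. The denominator in \eqref{eq:ratio} is at least $D+\sigma^*$, where
\[
\sigma^*=\rho(x)+|z|+\delta(x')-L_p\ge\sigma(x).
\]
By \eqref{eq:lin}, these pairs contribute at most
\[
CD^{-p}\int_\Omega\int_{1<|z|<R}\big(J(z)\,\Xi(x)+J_p(z)\big)e^{-\tau\sigma^*}\,dz\,dx+o(\Sigma).
\]
For the term $J_p$, we apply Lemma \ref{lem:switch} with $g_1=\rho$ and $g_2=\delta-L_p$, integrate in $\xi$, and use \eqref{eq:cone}. This gives at most $CD^{-p}\int e^{-\tau\sigma}$. For the other term, note that $\sigma(x+t\hat z)\le\sigma^*$ for $0\le t\le1$. Thus, for fixed $x$ and $|z|$,
\[
\int_{\mathbb S^{N-1}}e^{-\tau\sigma^*}\,d\hat z\le N\int_{B(x,1)}e^{-\tau\sigma},
\]
and \eqref{eq:theta} gives the same bound. We conclude that $E(v)\le C\Sigma$.
\end{proof}

\subsection{The geometric factor}

\begin{lemma}\label{lem:hardy}
Let $h$ satisfy \eqref{eq:loglip} with $\tau$ large, and let $t_0\ge c$. Then
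\[
\int_{\{\delta\le t_0\}}h\le\frac C\tau\int e^{\tau(t_0-\delta)}h .
\]
\end{lemma}

\begin{proof}
Let $W=e^{\tau(t_0-\delta)}h$. Where $\delta\le t_0/2$ we have $h\le e^{-\tau t_0/2}W$. Suppose that $t_0/2<\delta(x)\le t_0$, and let $\xi=w(x)+t(x-w(x))$ with $1/2\le t\le1$. Then $\delta(\xi)=t\delta(x)$ and $W(x)\le W(\xi)$, so that $h(x)\le W(\xi)e^{-\tau(t_0-\delta(\xi)/t)}$. We average in $t$ and use Lemma \ref{lem:contr}(i). The integral of $h$ over these $x$ is then at most
\[
2^{N+1}\int W(\xi)\int_{1/2}^1e^{-\tau(t_0-\delta(\xi)/t)}\chi_{\{t_0/2<\delta(\xi)/t\le t_0\}}\,dt\,d\xi\le\frac C\tau\int W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimates for $\lambda_1(p)$ follow from \eqref{eq:lower}, \eqref{eq:trivial} and Lemma \ref{lem:upper}. The bounds for $G_\Omega$ follow from \eqref{eq:trivial} and from Lemma \ref{lem:hardy} with $t_0=L$.

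Let $\Omega=B(0,L)$, $h\in\mathcal P_\tau$ and $I=\int e^{\tau(L-\delta)}h$. If $0<|y|\le L/4$, then $|x|-|x-y|\ge|y|/2$ for all $x$ with $L/2<|x|<L$ and $\hat x\cdot\hat y\ge9/10$. Hence $h(y)\le CIe^{-\tau|y|/2}$. The set $\{|y|>L/4\}$ has mass at most $Ie^{-\tau L/4}$. Integrating, we get $1\le CI\tau^{-N}$.
\end{proof}

\section{The limit in the case $b>1$}

For $1/R<\gamma<1$ let
\begin{equation}\label{eq:omg}
\omega_\gamma(t)=\min_{k=0,1,2,\dots}\{k+\gamma(t-kR)_+\}.
\end{equation}
This function is nondecreasing, subadditive and $\gamma-$Lipschitz, and $\omega_\gamma(t+R)=\omega_\gamma(t)+1$. It equals $i$ on $[(i-1)R+1/\gamma,\,iR]$ for $i\ge1$, and has slope $\gamma$ elsewhere.

We extend $\mathcal E$ to $f\ge0$ by the conventions $0/0=0$ and $s/0=\infty$ for $s>0$. Then $\mathcal E$ is convex and $1-$homogeneous, so
\begin{equation}\label{eq:sub}
\mathcal E(f+\epsilon)\le\mathcal E(f)+\epsilon\,\mathcal E(1).
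\end{equation}
Also $\Theta<\infty$, since a constant is admissible. The sets $\{\delta=t\}$ with $t>0$ are null, because $|\nabla\delta|=1$ almost everywhere in $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Upper bound.} We first claim that $\Theta$ is the infimum of $\mathcal E(f)/\int_{S_n}f$ over the functions that equal $e^{\phi/i}$ on each $S_i$, $i\ge1$, for some $\phi\in C_c^\infty(\Omega)$.

By \eqref{eq:sub} we may assume that $f\ge\epsilon$. We truncate $f$ from above on $S_n,S_{n-1},\dots,S_1$, in this order. Truncating on $S_i$ does not increase the $i-$th term of $\mathcal E$. As the height of the truncation tends to infinity, the term of index $i+1$ converges by dominated convergence, and $\int_{S_n}f$ converges as well. So we may take $\log f$ bounded, and the claim follows by bounded almost everywhere approximation.

Fix such a $\phi$ and $1/b<\gamma<1$, and let $v=\omega_\gamma(\delta)+\phi/p$. Then $\int|\nabla v|^p\to0$, and $(v/n)^p\to f$ on $\{\delta\ge KR+1/\gamma\}$.

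For $|x-x'|<R$, the quantity $|v(x)-v(x')|^p$ is bounded. It tends to zero unless, after possibly exchanging the points, $\omega_\gamma(\delta(x))=\omega_\gamma(\delta(x'))+1$. This equality forces $\omega_\gamma$ to be constant on the nontrivial interval $[\delta(x),\delta(x')+R]$. Apart from a null set, it follows that $(x,x')\in S_i\times S_{i-1}$ for some $i$. The limit is then $e^{\phi(x)-\phi(x')}=f(x)^i/f(x')^{i-1}$. By dominated convergence,
\[
\limsup_{p\to\infty}n^p\lambda_1(p)\le\mathcal E(f)\Big/\int_{\{\delta\ge KR+1/\gamma\}}f .
\]
Letting $\gamma\to1$, we obtain $\limsup n^p\lambda_1(p)\le\Theta$.

\emph{Lower bound.} Let $\Theta'=\liminf n^p\lambda_1(p)$. It is positive by Lemma \ref{lem:slack}. We work along a sequence $p\to\infty$ that realizes it. Take normalized functions $u_p$ with $\lambda_1(p)\int u_p^p\to1$, and put $f_p=(u_p/i)^p$ on $S_i$, $i\ge1$.

By Lemmas \ref{lem:lower} and \ref{lem:hardy}, $\int_{\{\delta\le L_p\}}(u_p/n)^p\to0$. The layer $\{L_p<\delta\le KR+1\}$ is empty if $n=1$. If $n\ge2$, its measure tends to zero, and $(u_p/n)^p$ is bounded in $L^n$ by Lemma \ref{lem:slack}. Therefore
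\begin{equation}\label{eq:mass}
\int_{S_n}f_p\to1/\Theta' .
\end{equation}
If $n=1$, then $\mathcal E$ is linear and $\Theta=\inf_{x\in S_1}2\int_{\Omega^c}J(x-y)\,dy$. In this case $1=E(u_p)\ge\Theta\int_{S_1}f_p$, so $\Theta'\ge\Theta$.

Let $n\ge2$. For $s,t\ge0$ define
\[
\Psi_{i,p}(s,t)=\big(is^{1/p}-(i-1)t^{1/p}\big)_+^p .
\]
For $y\ge0$, we have $\Psi_{i,p}(s,t)\le y$ if and only if $s\le(\frac1iy^{1/p}+\frac{i-1}it^{1/p})^p$. This power mean is concave in $(y,t)$, and it decreases to $y^{1/i}t^{(i-1)/i}$ as $p\to\infty$. Hence $\Psi_{i,p}$ is convex and increases to $s^i/t^{i-1}$.

Let $\mathcal E_p$ be defined like $\mathcal E$, with $\Psi_{i,p}(f(x),f(x'))$ in place of the quotient. Then
\[
\mathcal E_{p_0}(f_p)\le\mathcal E_p(f_p)\le E(u_p)=1\qquad\text{for }p\ge p_0 .
\]
By Lemma \ref{lem:slack}, $f_p$ is bounded in $L^1$ on each set $S_i\cap\{\delta\le iR-\epsilon\}$. So it is bounded in $L^1(\varpi\,dx)$ on $S_1\cup\dots\cup S_n$, for a suitable bounded weight $\varpi>0$.

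Koml\'os' theorem \cite{Kom} states that a bounded sequence in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function. Let $f\ge0$ be the limit obtained in this way. By convexity and Fatou's lemma, $\mathcal E_{p_0}(f)\le1$ for every $p_0$. By monotone convergence, $\mathcal E(f)\le1$. The means are bounded in $L^n(S_n)$, so \eqref{eq:mass} gives $\int_{S_n}f=1/\Theta'$. Using $f+\epsilon$ in the definition of $\Theta$, together with \eqref{eq:sub}, we conclude that $\Theta\le\Theta'$.
\end{proof}

\section{Nondegenerate domains}

In this section $\Omega$ is as in Definition \ref{def:nd}. We put
\[
m=\frac{N+d}2,\qquad\mu=\frac{N+1}2,\qquad Q_\nu(s)=\{\xi\colon|\xi\cdot\nu|\le s,\ |\xi|^2\le s\}.
\]
For small $s$ we have $|Q_\nu(s)|\asymp s^\mu$ and, by \eqref{eq:nd}, $|\{\delta\ge L-s\}|\asymp s^m$. We write $\rho_s$ for the distance to the set $\{\delta\ge L-s\}$.

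\begin{lemma}\label{lem:tube}
Let $s$ be small. Let $\zeta$ be a polygonal line of length at most $L+s$, parametrized by arc length, that starts at a point $y$ with $\delta(y)\ge L-s$ and ends at a point $w\in\Omega^c$. Then there is $\nu\in\mathcal N$ such that $\zeta(t)\in t\nu+Q_\nu(Cs)$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:nd}, $y\in Q_\nu(Cs)$ for every $\nu\in\mathcal N$. Thus $|w|\le L+C\sqrt s$, and $w$ is close to $L\nu$ for some $\nu\in\mathcal N$. The assumption on the curvatures gives $|w|\ge L+c|w-L\nu|^2$. Therefore
\[
L+s\ge|w-y|\ge|w|-y\cdot\hat w\ge L+c|w-L\nu|^2-Cs-C\sqrt s\,|w-L\nu| .
\]
So $|w-L\nu|^2\le Cs$. As $|w|\ge L$, this implies $(w-y)\cdot\nu\ge L-Cs$. Hence $\int|\zeta'-\nu|^2=2\int(1-\zeta'\cdot\nu)\le Cs$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
\emph{The order of $G_\Omega$.} Let $s\ge1/\tau$ be small, and let $h_s\in\mathcal P_\tau$ be proportional to $e^{-\tau\rho_s}$. We have $\delta+\rho_s\ge L-s$. By Lemma \ref{lem:tube}, $|\{\delta+\rho_s\le L+t\}|\le Ct^{(N-1)/2}$ for small $t\ge s$. Also $\int e^{-\tau\rho_s}\asymp s^m$. It follows that
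\begin{equation}\label{eq:hs}
\int e^{\tau(L-\delta)}h_s\le Ce^{\tau s}s^{-(d+1)/2},\qquad\|h_s\|_n\le Cs^{-mK/n}.
\end{equation}
With $s=1/\tau$ we get $G_\Omega(\tau)\le C\tau^{(d+1)/2}$.

Conversely, let $h\in\mathcal P_\tau$, $I=\int e^{\tau(L-\delta)}h$ and $\delta(y)\ge L/2$. The points $x$ within distance $\tau^{-1/2}$ of the middle third of $[y,w(y)]$ satisfy $\delta(x)+|x-y|\le\delta(y)+C/\tau$. Hence
\[
h(y)\le CI\tau^{(N-1)/2}e^{-\tau(L-\delta(y))}.
\]
The set $\{\delta<L/2\}$ has mass at most $Ie^{-\tau L/2}$. Integrating, we obtain $1\le CI\tau^{(N-1)/2-m}$. Thus $G_\Omega(\tau)\asymp\tau^{(d+1)/2}$.

The cases $R\le1$, $L\le1$ and $0<b<1$ now follow from Theorem \ref{thm:main}. For the last of them we use $\ell^p\asymp p^\alpha$ and \eqref{eq:mean}, which give $D^p\asymp(K+b)^pp^{\alpha K/(K+b)}$. The case $b>1$ is contained in Theorem \ref{thm:limit}.

\emph{The case $b=1$.} Here $K\ge1$, $\tau=p/n$ and $e^{\tau(L_p-L)}\asymp p^{-\alpha K/n}$. By \eqref{eq:hs} with $s=\epsilon\,\ep$,
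\[
\mathcal F(h_s)\le Cp^{\frac{d+1}2-\frac{\alpha K}n+\frac\epsilon n}+C_\epsilon\,\ep^{-mK/n}.
\]
The inequality $\frac{d+1}2-\frac{\alpha K}n<\frac{mK}n$ is equivalent to $\frac{d+1}2<(\beta+N)K$, which is true. So the second term dominates when $\epsilon$ is small.

Conversely, if $h\in\mathcal P_\tau$ and $\mathcal F(h)\le Cp^N$, then half of the mass of $h$ lies in $\{\delta\ge L-C\ep\}$. By H\"older's inequality, $\|h\|_n\ge c\,\ep^{-mK/n}$. Theorem \ref{thm:main} gives the result.

\emph{The case $b=0$: lower bound.} Put
\[
\alpha'=\alpha-(m-\mu)\frac{K-1}K=\alpha-\frac{(d-1)(K-1)}{2K}>0 .
\]
We must show that $\lambda_1(p)\asymp K^{-p}p^{-\alpha'}$. Let $u$ be normalized. For $1/p\le s\le s_0$, with $s_0$ small and fixed, let $A_s=\{L-2s<\delta\le L-s\}$. For $y\in A_s$ consider the sets
\[
Q_i=y+\tfrac iK(L-s/2)\,\nu(y)+Q_{\nu(y)}(\epsilon s),\qquad1\le i\le K .
\]
The point $w(y)$ lies in the $C^2$ part of $\partial\Omega$, where there is an exterior ball of fixed radius. So $Q_K\subset\Omega^c$ if $\epsilon$ is a small constant.

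For small $\epsilon$, moreover, the distance from $y$ to any point of $Q_1$ is at most $R-s/(4K)$. The same holds for the distance between any point of $Q_i$ and any point of $Q_{i+1}$. Hence $J\ge cs^\beta$ for all these pairs. Let $\bar u_i$ be the mean of $u$ on $Q_i$. Then $\bar u_K=0$ and, by Jensen's inequality,
\[
|\bar u_i-\bar u_{i+1}|^p\le Cs^{-\alpha-\mu},\qquad|u(y)-\bar u_1|^p\le Cs^{-\alpha}\int J(y-x)|u(y)-u(x)|^p\,dx .
\]
Since $|A_s|\le Cs^m$, Minkowski's inequality gives
\[
\|u\|_{L^p(A_s)}\le(Cs^{-\alpha})^{1/p}+(K-1)(Cs^{m-\alpha-\mu})^{1/p}.
\]
By \eqref{eq:mean}, $\int_{A_s}u^p\le CK^ps^{-\alpha'}$. We sum over dyadic values of $s$ and use Lemma \ref{lem:slack} on $\{\delta\le L-s_0\}$. This gives $\int_{\{\delta\le L-1/p\}}u^p\le CK^pp^{\alpha'}$.

Finally, let $t=1-1/(pL)$. The map $x\mapsto w(x)+t(x-w(x))$ sends $\Omega$ into $\{\delta\le L-1/p\}$ and moves points by at most $1/p$. By Lemmas \ref{lem:contr}(i) and \ref{lem:point}(i),
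\[
\|u\|_p\le(CK^pp^{\alpha'})^{1/p}+C/p .
\]
Hence $\lambda_1(p)\ge cK^{-p}p^{-\alpha'}$.

\emph{The case $b=0$: upper bound.} Fix $1/R<\gamma<1$. With $\omega_\gamma$ as in \eqref{eq:omg}, let
\[
\rho=\rho_{1/p},\qquad a=\omega_\gamma(\delta),\qquad r=\omega_\gamma(\rho),\qquad v_0=\frac a{a+r}.
\]
Then $a+r\ge\omega_\gamma(L-1/p)=K$, and so $|\nabla v_0|\le\gamma/K$. Put
\[
c_0=p^{(\alpha+m)/p},\qquad c_k=p^{(\alpha+\mu)/p}\ \ (1\le k<K),\qquad D'=\sum_{k=0}^{K-1}c_k .
\]
We have $c_k/D'=1/K+O(\ep)$. So there is a $C^1$ bijection $\Phi$ of $[0,1]$ with $|\Phi'-1|\le C\ep$, with $\Phi'=1$ in a fixed neighbourhood of each point $k/K$, and with
\[
\Phi\Big(1-\frac kK\Big)-\Phi\Big(1-\frac{k+1}K\Big)=\frac{c_k}{D'},\qquad0\le k<K .
\]
Let $v=\Phi(v_0)$. Then $v=1$ on $\{\delta\ge L-1/p\}$, so $\int v^p\ge cp^{-m}$. Also $\int|\nabla v|^p\le p^C(\gamma/K)^p=o(D'^{-p})$.

Consider a pair with $|x-x'|<R$ and $v(x)>v(x')$. Let $i$ and $k$ attain the minima that define $a(x')$ and $r(x)$, and put
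\[
t=(\delta(x')-iR)_++(\rho(x)-kR)_+ .
\]
The computation in \eqref{eq:ratio}, with $\kappa=1$, gives
\[
v_0(x)-v_0(x')\le\frac1{i+k+1+\gamma t}.
\]
Since $\rho(x)+R+\delta(x')\ge L-1/p$, we have $t\ge(K-i-k-1)R-1/p$. As $\gamma R>1$, the denominator exceeds $K+c$ unless $i+k+1=K$ and $t\le s_0$, where $s_0$ is a small constant. The pairs for which it exceeds $K+c$ contribute $o(D'^{-p})$ to $E(v)$.

Suppose then that $i+k+1=K$ and $t\le s$, where $1/p\le s\le s_0$. Take the shortest polygonal line that goes from $\{\delta\ge L-1/p\}$ through $x$ and then $x'$ to $\Omega^c$. Its length lies between $L-1/p$ and $L+s$. Therefore
\[
\rho(x)=kR+O(s),\qquad|x-x'|=R+O(s),\qquad\delta(x')=iR+O(s).
\]
In particular $J(x-x')\le Cs^\beta$. By Lemma \ref{lem:tube}, for some $\nu\in\mathcal N$,
\[
x\in kR\nu+Q_\nu(Cs),\qquad x'\in(k+1)R\nu+Q_\nu(Cs).
\]
If $k=0$, we also have $\delta(x)\ge L-Cs$. So, for the measure $J(x-x')\,dx\,dx'$, these pairs have mass at most $Cs^{\alpha+m}$ if $k=0$, and at most $Cs^{\alpha+\mu}$ if $k\ge1$.

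Moreover, $v_0(x)=1-k/K+O(s)$ and $v_0(x')=1-(k+1)/K+O(s)$. By the choice of $\Phi$,
\[
v(x)-v(x')=v_0(x)-v_0(x')-\frac1K+\frac{c_k}{D'}\le\frac{c_k}{D'}-ct .
\]
Hence $|v(x)-v(x')|^p\le(c_k/D')^pe^{-cpt}$. Summing over dyadic values of $s\ge1/p$, we obtain $E(v)\le CD'^{-p}$. By \eqref{eq:mean}, $D'^p\asymp K^pp^{m+\alpha'}$. Therefore $\lambda_1(p)\le CK^{-p}p^{-\alpha'}$.
\end{proof}

\end{document}
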